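# Linear-time uniform generation of random monotone Boolean functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm that generates a monotone Boolean function of $n$ variables exactly uniformly at random. Equivalently, it generates a uniform antichain in the Boolean lattice, or a uniform simplicial complex on a given ground set. It writes the truth table in expected time $O(2^n)$. It can also evaluate the random function at adaptively chosen points in expected time $O(n)$ per point, after a set-up taking expected time polynomial in $n$. Earlier methods are either approximate or have no running time bound polynomial in $2^n$.

## 1 Introduction and main results

Identify $\{0,1\}^n$ with the set of subsets of $[n]$. A function $f:\{0,1\}^n\to\{0,1\}$ is *monotone* if $x\subseteq y$ implies $f(x)\le f(y)$. The number of such functions is the Dedekind number $D(n)$. This paper describes an algorithm, MONOGEN, that outputs each of them with probability exactly $1/D(n)$. Its expected time is linear in the length of the truth table, and it need not produce the whole table when only some values are wanted.

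Dedekind asked for $D(n)$ in 1897, and its value is known only for $n\le 9$. Kleitman [12] showed that $\log_2D(n)\sim\binom n{\lfloor n/2\rfloor}$. Korshunov [13] found an asymptotic formula for $D(n)$ itself, and Sapozhenko [19] reproved it using his method of graph containers [18]. Jenssen, Malekshahian and Park [10] refined the formula by a cluster expansion. They also showed that the proportion of antichains not contained in the three or four central layers is $e^{-\Theta(n^2)}$. These results describe a typical function well enough to suggest approximate samplers. An exact sampler must also produce every atypical function with the right probability.

Random monotone functions are used to estimate Dedekind numbers [5, 7], and they arise as a model of random simplicial complexes [14, 16]. Fihman, Van Hirtum and Plessl [7] generate them by table look-up for very small $n$, by recursive matching of pairs, and by Markov chain Monte Carlo. Coupling from the past gives an exact sampler for any finite distributive lattice [17], but comes with no polynomial time bound here. For general posets, approximately counting antichains is equivalent to #BIS [6], whose complexity is open.

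Two algorithmic results on related models are closer to our methods. Jenssen, Perkins and Potukuchi [11] used containers to sample independent sets approximately in $d$-regular bipartite graphs, with $d$ fixed and expansion $\Omega(\log^2d/d)$. Blanca, Cannon and Perkins [3] gave a perfect sampler for polymer models whose weights decay fast enough to beat the number of connected sets. Neither applies here. The degrees are unbounded, consecutive central layers have expansion of order only $1/n$, and all $n+1$ layers must be treated. To our knowledge, no exact sampler with expected time polynomial in $2^n$ was known.

Our main results are the following.

**Theorem 1.** *MONOGEN outputs the truth table of a uniformly random monotone Boolean function of $n$ variables in expected time $O(2^n)$.*

**Theorem 2.** *After a set-up of expected time $n^{O(1)}$, MONOGEN answers queries $x\in\{0,1\}^n$ in expected time $O(n)$ each, conditional on any previous history. For every rule that chooses queries from earlier answers, the answers have exactly the same joint distribution as the values of a uniformly random monotone function.*

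**Remark 3.**

(a) We use a random access machine with $O(n)$-bit words and a supply of fair random bits.

(b) Throughout we assume $n\ge n_0$ for an absolute constant $n_0$. For smaller $n$ the algorithm lists all monotone functions. The $n_0$ given by our estimates is large, and we make no claim of practical efficiency.

(c) Theorem 2 gives an exact, stateful implementation of a huge random object, in the sense introduced by Goldreich, Goldwasser and Nussboim [9].

We regard a monotone function as a set of independent bits on a middle layer, together with a family of *defects* that force some of these bits. This is a polymer model like the one in [10], except that a defect may extend through any number of layers. There are three obstacles to sampling from it.

The first is that defects of every size must be proposed with exactly their correct weights. We give each defect that forces $g$ bits an efficiently decodable codeword of length $g-\lceil\sqrt g\,\rceil$. A defect is then proposed by decoding random bits. The code applies a version of Sapozhenko's container argument recursively through the layers, and is the main new ingredient.

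The second is that a proposal must be accepted with a probability equal to a ratio of partition functions. We realise this ratio one point at a time by recursive calls. This is the recursive marginal sampling of Anand and Jerrum [1], in essentially the form given for polymer models by Chen, Chen, Liu and Zhang [4].

The third is that odd $n$ gives two middle layers, and some functions can be described from both. We remove the double counting by a local test. Only when that test is inconclusive do we examine the whole function. Confining a slow exact computation to a sufficiently rare event is a device also used by Arman, Gao and Wormald [2].

## 2 Overview

Let $L_k$ be the family of $k$-subsets of $[n]$, write $\bar x=[n]\setminus x$, and put
$$h=\lceil n/2\rceil,\qquad m=|L_h|,\qquad \lambda=\lceil\log_2n\rceil .$$
Distances are Hamming distances. Ties in all algorithms are broken lexicographically.

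Let $2k+1\le n$ and $A\subseteq L_k$. The *shadow* $N(A)$ is the set of points of $L_{k+1}$ containing a member of $A$. The *closure* of $A$ is
$$[A]=\{x\in L_k:N(x)\subseteq N(A)\}.$$
Each point of $L_k$ has $n-k$ upper neighbours, and each point of $L_{k+1}$ has $k+1\le n-k$ lower neighbours. Hence $|A|\le|[A]|\le|N(A)|$. We call $A$ *linked* if it is nonempty and connected in the graph that joins two points of $L_k$ when they have a common upper neighbour.

**Definition 4.** A *$k$-pile* is a family $P\subseteq L_0\cup\dots\cup L_k$ that is closed upwards within these layers. Its *top* is $P\cap L_k$, and its *shadow* is the shadow of its top. It is *connected* if its top is linked.

The points of $L_k$ above any given point form a linked set. So every pile splits uniquely into connected piles with pairwise disjoint shadows, called its *components*. Conversely, connected $k$-piles with disjoint shadows are the components of their union. No layer of a pile is larger than its shadow.

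**Definition 5.** A *lower defect* is a connected $(h-1)$-pile. Its *support* is its shadow, and it *forces* the value 1 on its points and its support. An *upper defect* is a connected $(n-h-1)$-pile. Its *support* consists of the complements of the points of its shadow. It *forces* the value 0 on the complements of its points and on its support.

The support $\operatorname{supp}\gamma$ of a defect $\gamma$ lies in $L_h$. We write $g(\gamma)$ for its size, which is at least $n/2$.

**Lemma 6.** *Monotone functions correspond bijectively to pairs consisting of a family of defects with pairwise disjoint supports and an assignment of bits to the points of $L_h$ outside these supports.*

*Proof.* Given $f$, take as defects the components of the two piles
$$\{x:|x|<h,\ f(x)=1\},\qquad \{\bar x:|x|>h,\ f(x)=0\}.$$
Then $f$ takes the forced values, so lower and upper supports are disjoint.

Conversely, given a pair, use the forced and the assigned values. Give all other points below $L_h$ the value 0, and all other points above $L_h$ the value 1. Let $x\subset y$ be neighbours. If $|y|\le h$ and $f(x)=1$, then $x$ lies in a lower defect, which forces $f(y)=1$. If $|x|\ge h$ and $f(y)=0$, then an upper defect forces $f(x)=0$. Thus $f$ is monotone, and the two constructions are mutually inverse. ∎

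A linked set $A\subseteq L_k$ is *admissible* if $2k+1<n$, or if $2k+1=n$ and $|[A]|\le m/2$. A connected pile is admissible if its top is. Let $\mathcal F$ be the set of monotone functions whose defects are all admissible. Only lower defects for odd $n$ can be inadmissible. In particular, $\mathcal F$ contains every monotone function when $n$ is even.

Put $w(\gamma)=2^{-g(\gamma)}$. For $\Lambda\subseteq L_h$ define
$$Z(\Lambda)=\sum_\Gamma\prod_{\gamma\in\Gamma}w(\gamma),$$
where $\Gamma$ ranges over families of admissible defects with disjoint supports contained in $\Lambda$. Then $Z$ is increasing in $\Lambda$, and Lemma 6 gives $|\mathcal F|=2^mZ(L_h)$.

The algorithm keeps a *record* of the defects and values found so far, together with the set $\Lambda$ of points of $L_h$ whose values are still undetermined. Procedure Eval$(x)$ extends the record far enough to return $f(x)$, where $f$ is uniform in $\mathcal F$. For odd $n$ we also use the dual function $f^*(x)=1-f(\bar x)$.

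> **procedure** MONOGEN$(n)$
> 1. Clear the record and set $\Lambda:=L_h$.
> 2. If $n$ is even, answer each query $x$ by Eval$(x)$.
> 3. If $n$ is odd, run Test, and go back to step 1 if it rejects. Otherwise toss one fair coin. On heads, answer every query $x$ by Eval$(x)$. On tails, answer every query $x$ by $1-{}$Eval$(\bar x)$.

Section 3 constructs the code. Section 4 uses it to sample the defect at one point, and Section 5 defines and analyses Eval. Procedure Test is treated in Section 6, and the theorems are proved in Section 7.

## 3 Encoding of defects

We start with two lemmas about a pair of consecutive layers. Their proofs are in Appendix A1. In both, $A\subseteq L_k$ is admissible and
$$g=|N(A)|,\qquad t=g-|[A]|.$$

**Lemma 7.** *We have $g\le2nt$ and $t\ge\min\{g/2,n^7\}$. Consequently $t\ge n/4$ and $t\ge g^{7/8}/2$.*

**Lemma 8.** *There are deterministic algorithms, an encoder and a decoder, with the following properties.*

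*Given $A$ and $v\in N(A)$, the encoder produces a binary string in time $g^{O(1)}$. Let $\ell$ be its length. Given $v$ and any string beginning with this one, the decoder reads exactly these $\ell$ bits and returns a set $S$ with $A\subseteq S\subseteq L_k$ and*
$$|S|+\ell\le g-t/\lambda^2 .$$
*On an arbitrary string, the decoder returns a set or fails in time polynomial in $n$ and the number of bits read.*

The next lemma shows that an entire pile, however deep, costs little more than one bit for each point of a set known to contain its top.

**Lemma 9.** *Let $2k+1\le n$ and $S\subseteq L_k$. Given $k$ and $S$, every $k$-pile $P$ with top contained in $S$ has a self-delimiting description of at most $|S|+\lceil|S|/n^3\rceil$ bits. Encoding takes time polynomial in $n$ and $|S|$. Decoding an arbitrary string takes time polynomial in $n$, $|S|$ and its length.*

*Proof.* We use induction on $k$. Let $R_1,\dots,R_r$ be the components of the $(k-1)$-pile $P\setminus L_k$, where $r=0$ if $k=0$. They are admissible, because $2(k-1)+1<n$. Their shadows $G_1,\dots,G_r$ are disjoint subsets of the top of $P$, and hence of $S$. Let $v_i$ be the first point of $G_i$, numbering the components so that these points are in order.

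The description has three parts.

1. Split $S$, in order, into $\lceil|S|/n^3\rceil$ blocks of at most $n^3$ points. For each block, write a 1 and a $3\lambda$-bit position for each $v_i$ in the block, and then write a 0.
2. For each $i$, write the string of Lemma 8 for the top of $R_i$ and the point $v_i$. It has length $\ell_i$ and determines a set $S_i$. Follow it with the inductive description of $R_i$ given $S_i$.
3. For each point of $S\setminus\bigcup_iG_i$, write one bit saying whether it belongs to $P$.

These parts can be read in succession, and they determine $P$.

Let $g_i=|G_i|$ and $t_i$ be the parameters of the top of $R_i$. By Lemmas 7 and 8, the number of bits spent on $R_i$ in parts 1 and 2 is at most
$$3\lambda+1+\ell_i+|S_i|+\Big\lceil\frac{|S_i|}{n^3}\Big\rceil
\le g_i-\frac{t_i}{\lambda^2}+\frac{2t_i}{n^2}+3\lambda+2\le g_i .$$
The last inequality uses $t_i\ge n/4$. Part 3 has $|S|-\sum_i g_i$ bits, so the bound on the length follows.

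Since $|P|\le n|S|$, the encoder meets at most $n|S|$ connected piles, and each has a shadow of size at most $|S|$. The decoder reads at least one bit for each recursive call. Each set $S_i$ has size polynomial in $n$ and the number of bits read. The decoder fails if the input runs out or if some $G_i$ is not contained in $S$. This gives the time bounds. ∎

**Theorem 10.** *For every admissible defect $\gamma$ and every $v\in\operatorname{supp}\gamma$ there is a binary string $\operatorname{code}(v,\gamma)$ of length exactly $g-\lceil\sqrt g\,\rceil$, where $g=g(\gamma)$. It can be computed in time $g^{O(1)}$.*

*Given $v$ and any string beginning with $\operatorname{code}(v,\gamma)$, a deterministic decoder returns $\gamma$. On every string the decoder runs in time polynomial in $n$ and the length of the string.*

*Proof.* Write one bit to say whether $\gamma$ is lower or upper. Then write the string of Lemma 8 for the top of $\gamma$, using the point $v$ or $\bar v$ respectively. Finally write the description of $\gamma$ given $S$ from Lemma 9. The total length is at most
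$$2+\ell+|S|+\frac{|S|}{n^3}\le g-\frac t{\lambda^2}+\frac{2t}{n^2}+2\le g-\frac{t}{2\lambda^2}\le g-\lceil\sqrt g\,\rceil .$$
For the last step we used $t\ge g^{7/8}/2$ and $n\le 2g$. Pad with zeros to the stated length. ∎

## 4 Procedures Propose and Cover

The symbol $\circ$ will mean that no defect covers the point in question.

> **procedure** Propose$(v)$
> 1. Let $T$ be the number of tails before the first head in a sequence of fair tosses.
> 2. If $T=0$, return $\circ$. If $0<T^2<n/2$, fail.
> 3. Draw a string of $T^2$ fair bits and apply the decoder of Theorem 10.
> 4. Check that the result is an admissible defect $\gamma$, that $v\in\operatorname{supp}\gamma$, that $\lceil\sqrt{g(\gamma)}\,\rceil=T$, and that the string begins with $\operatorname{code}(v,\gamma)$. If so, return $\gamma$. Otherwise fail.

**Lemma 11.** *Propose$(v)$ returns $\circ$ with probability $1/2$. It returns each admissible defect $\gamma$ with $v\in\operatorname{supp}\gamma$ with probability $w(\gamma)/2$. Its expected time is $O(1)$. Moreover, with $\varepsilon=2^{-\sqrt n/2}$ and sums taken over these defects,*
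$$\sum_\gamma w(\gamma)g(\gamma)^3\le\varepsilon,\qquad \sum_{\gamma:\,g(\gamma)>n^4}w(\gamma)\le2^{-n^2}. \tag{1}$$

*Proof.* Let $g=g(\gamma)$ and $j=\lceil\sqrt g\,\rceil$, so that $j^2\ge g\ge n/2$. The procedure returns $\gamma$ exactly when $T=j$ and the string begins with $\operatorname{code}(v,\gamma)$. This has probability
$$2^{-j-1}\,2^{-(g-j)}=w(\gamma)/2 .$$
It follows that the defects with a given $j$ have total weight at most $2^{-j}$. The two sums in (1) are therefore at most
$$\sum_{j\ge\sqrt{n/2}}j^62^{-j}\qquad\text{and}\qquad\sum_{j>n^2}2^{-j},$$
respectively, which proves (1).

Steps 3 and 4 are reached only if $n\le 2T^2$, and they then take time $T^{O(1)}$. As $T$ is geometric, the expected time is $O(1)$. ∎

The next procedure is called with $v\in\Lambda\subseteq L_h$. All its recursive calls use fresh randomness.

> **procedure** Cover$(v,\Lambda)$
>
> Repeat the following round until something is returned.
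> 1. Call Propose$(v)$. If it returns $\circ$, return $\circ$.
> 2. If it fails, or returns a defect whose support is not contained in $\Lambda$, end the round.
> 3. Otherwise list the support of the proposed defect $\gamma$ as $u_1=v,u_2,\dots,u_g$. For $i=2,\dots,g$, call Cover$(u_i,\Lambda\setminus\{u_1,\dots,u_{i-1}\})$. If all these calls return $\circ$, return $\gamma$.

We store $L_h\setminus\Lambda$ in a binary trie, so a membership test or update takes time $O(n)$. Changes made for recursive calls are undone afterwards.

**Lemma 12.** *Cover$(v,\Lambda)$ returns $\circ$ with probability $Z(\Lambda\setminus\{v\})/Z(\Lambda)$. It returns each admissible defect $\gamma$ with $v\in\operatorname{supp}\gamma\subseteq\Lambda$ with probability*
$$\frac{w(\gamma)\,Z(\Lambda\setminus\operatorname{supp}\gamma)}{Z(\Lambda)}\le w(\gamma). \tag{2}$$
*Its expected time is $O(1)$, uniformly in $v$ and $\Lambda$.*

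*Proof.* We use induction on $|\Lambda|$. By the inductive hypothesis, all calls in step 3 return $\circ$ with probability
$$\prod_{i=2}^g\frac{Z(\Lambda\setminus\{u_1,\dots,u_i\})}{Z(\Lambda\setminus\{u_1,\dots,u_{i-1}\})}
=\frac{Z(\Lambda\setminus\operatorname{supp}\gamma)}{Z(\Lambda\setminus\{v\})}.$$
So in one round, the probabilities of returning $\circ$ and $\gamma$ are $Z(\Lambda\setminus\{v\})$ and $w(\gamma)Z(\Lambda\setminus\operatorname{supp}\gamma)$, each divided by $2Z(\Lambda\setminus\{v\})$. Classifying families by the defect covering $v$, if there is one, gives
$$Z(\Lambda)=Z(\Lambda\setminus\{v\})+\sum_\gamma w(\gamma)Z(\Lambda\setminus\operatorname{supp}\gamma).$$
The rounds are independent, and each returns with probability at least $1/2$. The stated distribution follows.

The same induction shows that every call has finite expected time. Let $\tau$ be the maximum of these expectations over all $(v,\Lambda)$. By Lemma 11, a round takes expected time at most
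$$O(1)+\sum_\gamma w(\gamma)g(\gamma)\big(O(n)+\tau\big)\le O(1)+\varepsilon\tau .$$
The expected number of rounds is at most two. Hence $\tau\le O(1)+2\varepsilon\tau$, and $\tau=O(1)$. ∎

## 5 Uniformity and time complexity of Eval

Recorded values are kept in a second trie.

> **procedure** Eval$(x)$
> 1. Let $v$ be the first point of $L_h$ comparable with $x$.
> 2. If $v\in\Lambda$, call Cover$(v,\Lambda)$.
>    - If it returns $\circ$, record a fresh fair bit as the value at $v$, and delete $v$ from $\Lambda$.
>    - If it returns $\gamma$, record $\gamma$ and all the values it forces, and delete $\operatorname{supp}\gamma$ from $\Lambda$.
> 3. Return the recorded value at $x$ if there is one. Otherwise return 0 if $|x|<h$, and 1 if $|x|>h$.

**Theorem 13.** *Start with an empty record and $\Lambda=L_h$. Call Eval until $\Lambda=\emptyset$, on points that may depend on the outcomes of earlier calls. Then the final record describes a uniformly random $f\in\mathcal F$, and every call Eval$(x)$ has returned $f(x)$. Conditional on any previous history, each call takes expected time $O(n)$.*

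*Proof.* We may assume that the rule choosing the points is deterministic. Fix $f\in\mathcal F$, with family of defects $\Gamma$. Exactly one sequence of outcomes of step 2 leads to $f$. In the product of their probabilities, the values of $Z$ given by Lemma 12 telescope. The probability of $f$ is therefore
$$\frac1{Z(L_h)}\prod_{\gamma\in\Gamma}w(\gamma)\cdot2^{-(m-\sum_{\gamma\in\Gamma} g(\gamma))}=\frac{1}{2^mZ(L_h)}=\frac1{|\mathcal F|}.$$

Suppose a defect of $f$ forces the value at $x$. Then its support contains every point of $L_h$ comparable with $x$, and in particular it contains $v$. So this defect has been recorded by the end of step 2, and step 3 returns $f(x)$. If no defect forces the value at $x$, step 3 returns $f(x)$ by the construction in Lemma 6.

A defect $\gamma$ forces $O(ng(\gamma))$ values, so recording it takes time $O(n^2g(\gamma))=O(g(\gamma)^3)$. By (1) and (2), this contributes $O(1)$ to the expected time. So does Cover. The remaining operations take time $O(n)$. ∎

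## 6 Procedure Test

In this section $n$ is odd. Complementation then maps $L_{h-1}$ onto $L_h$, and $f\mapsto f^*$ is an involution on the monotone functions.

**Lemma 14.** *For every monotone $f$, at least one of $f$ and $f^*$ belongs to $\mathcal F$.*

*Proof.* Let $A$ and $A^*$ be the sets of points of $L_{h-1}$ at which $f$ and $f^*$, respectively, equal 1. Suppose that $y\in N(A)$ and $\bar y\in[A^*]$. Choose $x\in A$ with $x\subset y$. Then $\bar x\in N(\bar y)\subseteq N(A^*)$, so $f^*(\bar x)=1$. This says that $f(x)=0$, a contradiction. Hence
$$|[A]|+|[A^*]|\le|N(A)|+|[A^*]|\le m .$$
One of the two closures therefore has size at most $m/2$. So does the closure of every subset of the corresponding set. ∎

Let $Y$ consist of the first $s=n^6$ points of $L_h$, and let $\theta(f)$ be the number of zeros of $f$ on $Y$. Then $\theta(f^*)$ is the number of $y\in Y$ with $f(\bar y)=1$. For $f\in\mathcal F$ define
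$$\alpha(f)=\begin{cases}
1&\text{if }\theta(f)>\theta(f^*)\text{ or }f^*\notin\mathcal F,\\
1/2&\text{if }\theta(f)=\theta(f^*)\text{ and }f^*\in\mathcal F,\\
0&\text{otherwise.}
\end{cases}$$
Put $\alpha(f)=0$ for $f\notin\mathcal F$. By Lemma 14, every monotone $f$ satisfies
$$\alpha(f)+\alpha(f^*)=1. \tag{3}$$

> **procedure** Test
> 1. Call Eval$(y)$ and Eval$(\bar y)$ for all $y\in Y$. If $\theta(f)>\theta(f^*)$, accept and stop.
> 2. Otherwise call Eval on every point of the cube and decide whether $f^*\in\mathcal F$. Accept with probability $\alpha(f)$, and reject otherwise.

Step 1 accepts only when every completion of the record has $\alpha=1$. Thus in all cases Test accepts $f$ with probability $\alpha(f)$. The following lemma is proved in Appendix A2.

**Lemma 15.** *Test reaches step 2 with probability at most $2^{-2n}$.*

Conditional on the history, step 2 takes expected time $2^nn^{O(1)}$. Indeed, the components for $f^*$ have disjoint shadows, so all their closures can be found within this time. It follows that Test has expected time $n^{O(1)}$.

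## 7 Proof of Theorems 1 and 2

Fix a rule for choosing queries. By conditioning on its randomness we may take it to be deterministic. For the analysis, complete the record after the last query. The answers then agree with one monotone function, namely the completed $f$ or, on tails, $f^*$. It suffices to show that this function is uniform.

For even $n$ this is Theorem 13.

For odd $n$, consider one attempt, and imagine that the coin in step 3 is tossed in advance. For either outcome of the coin, $f$ is uniform in $\mathcal F$ by Theorem 13, and it is accepted with probability $\alpha(f)$. By (3), the attempt produces any given monotone function $\phi$ with probability
$$\frac{\alpha(\phi)+\alpha(\phi^*)}{2|\mathcal F|}=\frac1{2|\mathcal F|}.$$
So the output is uniform. Also, an attempt succeeds with probability $D(n)/(2|\mathcal F|)\ge1/2$. The expected number of attempts is at most two, and the set-up takes expected time $n^{O(1)}$. The query time is given by Theorem 13. This proves Theorem 2.

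For Theorem 1, replace the tries by arrays indexed by the cube. Initialising them, and tabulating $|x|$ for all $x$, takes time $O(2^n)$ per attempt. After acceptance, carry out step 2 of Eval for each $v\in L_h$. With arrays, each such step takes expected time $O(1)$, by Lemma 12 and the bound on recording in the proof of Theorem 13. One pass through the cube then writes the table of $f$ or $f^*$. The total expected time is $O(2^n)$. ∎

## Appendix

### A1. Proofs of Lemmas 7 and 8

Put $d=n-k\ge(n+1)/2$, $B=[A]$ and $G=N(A)=N(B)$. Thus $|G|=g$ and $|B|=g-t$.

*Proof of Lemma 7.* We use Lovász's form of the Kruskal–Katona theorem [15, Problem 13.31]. It states that if a family of $d$-sets has $\binom\xi d$ members, with $\xi\ge d$ real, then at least $\binom\xi{d-1}$ sets of size $d-1$ are contained in its members.

Apply this to the complements of the points of $B$, where $|B|=\binom\xi d$ and $d\le \xi\le n$. We get $|B|/g\le(\xi-d+1)/d$, that is,
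$$\frac tg\ge\frac{2d-1-\xi}{d}.$$
If $2k+1<n$, then $\xi\le n\le2d-2$, so $t/g\ge1/d$. If $2k+1=n$, then $n=2d-1$. Writing $\xi=n-\sigma$, admissibility gives
$$\frac12\ge\frac{|B|}m=\prod_{i=0}^{d-1}\Big(1-\frac\sigma{n-i}\Big)\ge1-\sigma .$$
So $\sigma\ge1/2$ and $t/g\ge1/(2d)$. In both cases $g\le2nt$.

If $\xi\le d+10$, then $|B|/g\le11/d$, and so $t\ge g/2$. Otherwise $g\ge|B|\ge\binom{d+10}{10}\ge2n^8$, and so $t\ge n^7$.

Since $g\ge n/2$, we obtain $t\ge n/4$. The bound $t\ge g^{7/8}/2$ follows from $t\ge\min\{g/2,n^7\}$ when $g\le n^8$, and from $t\ge g/(2n)$ when $g>n^8$. ∎

*Proof of Lemma 8.* The argument follows Sapozhenko's scheme of two successive approximations followed by a case distinction [18]; see also Galvin [8]. We give it in full, since we need a deterministic code that works in every layer.

For $y\in G$, let $N^-(y)$ be its set of lower neighbours, and put
$$b(y)=d-|N^-(y)\cap B|,\qquad c(y)=1+b(y),\qquad M(y)=N\big(N^-(y)\cap B\big)\subseteq G.$$
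Since $k+1\le d$, we have $|N^-(y)\setminus B|\le b(y)$. Counting the edges between $B$ and $G$, and using Lemma 7,
$$\sum_{y\in G}b(y)=dt,\qquad\sum_{y\in G}c(y)=g+dt\le3nt. \tag{4}$$
Let $H=\{y\in G:b(y)<d/2\}$. Then $|G\setminus H|\le2t$. Two points of $L_k$ have at most one common upper neighbour, so
$$|M(y)|\ge\frac{d(d-1)}2\ge\frac{n^2}9\qquad\text{for all }y\in H. \tag{5}$$
Note also that $z\in M(y)$ if and only if $y\in M(z)$.

The encoder constructs five sets $W_0,\dots,W_4$, all initially empty, and a set $F\subseteq G$.

**Step 0.** Choose $W_0\subseteq B$ greedily, maximal subject to its points having pairwise distance at least 7.

For any $x\in B$, the points of $G$ within distance 3 of $x$ have total $c$-weight at least $n^2/9$. This follows from (5) if some $y\in N(x)$ lies in $H$. If none does, each of the $d$ points of $N(x)$ has weight at least $d/2$. The balls of radius 3 about the points of $W_0$ are disjoint, so (4) gives $|W_0|\le27t/n$.

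**Step 1.** Start with $F=\emptyset$. While $U=H\setminus F$ has more than $t/n$ points, choose $y\in G$ maximising $|M(y)\cap U|/c(y)$. Add $M(y)$ to $F$, add $y$ to $W_1$, and add $N^-(y)\setminus B$ to $W_2$.

By (5) and the symmetry of $M$, we have $\sum_{y\in G}|M(y)\cap U|\ge|U|n^2/9$. Together with (4), this shows that the chosen $y$ multiplies $|U|$ by at most $\exp(-c(y)n/(27t))$. Initially $|U|\le2nt$. So the chosen points other than the last have total $c$-weight at most $(27t/n)\ln(2n^2)$.

The last point has weight at most $n+1$. If any point is chosen at all, then $H\ne\emptyset$. In that case $g\ge n^2/9$ by (5), and $t\ge n^2/18$ by Lemma 7. Therefore
$$|W_1|+|W_2|=O(t\lambda/n).$$
At the end of this step, $|G\setminus F|\le2t+t/n\le3t$.

**Step 2.** While some $x\in B$ has $|N(x)\setminus F|>\sqrt n$, add $N(x)$ to $F$ and add $x$ to $W_3$.

This gives $|W_3|\le3t/\sqrt n$. The final set $F$ can be recovered from $W_1$, $W_2$ and $W_3$, because $W_2$ is disjoint from $B$ and hence
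$$F=N(W_3)\cup\bigcup_{y\in W_1}N\big(N^-(y)\setminus W_2\big).$$

**Step 3.** Let $u=|G\setminus F|$.

*Case 1: $u\le3t/\lambda^2$.* Put $W_4=G\setminus F$ and
$$S=\{x\in L_k:N(x)\subseteq F\cup W_4\}.$$
Then $S=B$, so $|S|=g-t$.

*Case 2: $u>3t/\lambda^2$.* Leave $W_4$ empty and put
$$S=\{x\in L_k:|N(x)\setminus F|\le\sqrt n\}.$$
Then $S\supseteq B$ by Step 2. Each point of $S\setminus B$ has at least $d/2$ neighbours in $G$. By (4), at most $dt$ edges join $G$ to $L_k\setminus B$. Hence $|S\setminus B|\le2t$.

Now divide the $d|S|$ edges going up from $S$ into three classes.

- At most $d|F|=d(g-u)$ of them end in $F$.
- At most $du/2+dt/n$ join $B$ to $G\setminus F$. This is because $|H\setminus F|\le t/n$, and each point of $G\setminus H$ has at most $d/2$ neighbours in $B$.
- The rest join $S\setminus B$ to points outside $F$. There are at most $2t\sqrt n$ of these.

Dividing by $d$ gives
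$$|S|\le g-\frac u2+\frac{5t}{\sqrt n}\le g-\frac{3t}{2\lambda^2}+\frac{5t}{\sqrt n}. \tag{6}$$

**The string.** The set $B$ is linked, and each of its points is within distance 6 of $W_0$. The point $v$ and all points of the sets $W_j$ are within distance 2 of $B$. Consequently $\{v\}\cup W_0\cup\dots\cup W_4$ has a spanning tree whose edges join points at distance at most 14.

Traverse this tree by a walk in the cube starting at $v$. Record the walk using an alphabet of $n+7$ symbols:

- $n$ symbols that flip a coordinate;
- five symbols that mark the current point as a member of some $W_j$;
- two end symbols, indicating Case 1 or Case 2.

Each symbol takes $O(\lambda)$ bits, so
$$\ell=O\Big(\lambda\sum_j|W_j|\Big)=O\big(t\lambda/\sqrt n+\lambda|W_4|\big).$$
In Case 1 this gives $|S|+\ell\le g-t+O(t/\lambda)$. In Case 2 we use (6) and $W_4=\emptyset$. Either way $|S|+\ell\le g-t/\lambda^2$ for $n\ge n_0$.

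Every step of the encoder takes time $g^{O(1)}$, since $n\le2g$. The decoder reads up to the end symbol, and fails if the input is malformed. Otherwise it recovers the sets $W_j$ and $F$, and finds $S$ among the lower neighbours of $F\cup W_4$. This takes time polynomial in $n$ and the number of bits read. ∎

### A2. Proof of Lemma 15

Step 1 of Test makes at most $2s$ calls to Cover, not counting recursive calls. By (1) and (2), conditional on the past, each returns a defect with probability at most $\varepsilon$. Each returns a defect with support larger than $n^4$ with probability at most $2^{-n^2}$.

Put $r=\lceil n^2/10\rceil$. Except with probability at most
$$2s\,2^{-n^2}+(2s\varepsilon)^r=2^{-\Omega(n^2)},$$
fewer than $r$ defects are recorded and each has support of size at most $n^4$. Their supports then contain at most $s/10$ points in total. Assume that this happens.

Each $\bar y$ with $y\in Y$ and $f(\bar y)=1$ lies in the top of a recorded lower defect. A top is no larger than the corresponding support, so $\theta(f^*)\le s/10$.

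On the other hand, at least $9s/10$ points of $Y$ receive fresh fair bits. We may regard the bits given to points of $Y$ as taken in order from a sequence drawn in advance. By Hoeffding's inequality, the first $\lceil9s/10\rceil$ terms of that sequence contain more than $s/10$ zeros, except with probability $e^{-\Omega(s)}$.

Outside these exceptional events, $\theta(f)>\theta(f^*)$. Their total probability is less than $2^{-2n}$. ∎

## References

[1] K. Anand and M. Jerrum, Perfect sampling in infinite spin systems via strong spatial mixing, *SIAM J. Comput.* 51 (2022).

[2] A. Arman, P. Gao and N. Wormald, Linear-time uniform generation of random sparse contingency tables with specified marginals, arXiv preprint, 2021.

[3] A. Blanca, S. Cannon and W. Perkins, Fast and perfect sampling of subgraphs and polymer systems, arXiv:2202.05907.

[4] X. Chen, Z. Chen, K. Liu and X. Zhang, Subquadratic counting via perfect marginal sampling, arXiv:2604.02235.

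[5] T.-S. Chen, H. Feng, H. Wang, C.-S. Chen and K. Zhang, Finite-$n$ estimate of Dedekind numbers by layer-ratio Monte Carlo, arXiv:2606.09795.

[6] M. Dyer, L. A. Goldberg, C. Greenhill and M. Jerrum, The relative complexity of approximate counting problems, *Algorithmica* 38 (2004).

[7] A. Fihman, L. Van Hirtum and C. Plessl, Statistical estimation of higher Dedekind numbers, arXiv:2607.08446.

[8] D. Galvin, Independent sets in the discrete hypercube, arXiv:1901.01991.

[9] O. Goldreich, S. Goldwasser and A. Nussboim, On the implementation of huge random objects, *SIAM J. Comput.* 39 (2010).

[10] M. Jenssen, A. Malekshahian and J. Park, On Dedekind's problem, a sparse version of Sperner's theorem, and antichains of a given size in the Boolean lattice, arXiv:2411.03400.

[11] M. Jenssen, W. Perkins and A. Potukuchi, Approximately counting independent sets in bipartite graphs via graph containers, arXiv:2109.03744.

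[12] D. Kleitman, On Dedekind's problem: the number of monotone Boolean functions, *Proc. Amer. Math. Soc.* 21 (1969).

[13] A. D. Korshunov, The number of monotone Boolean functions, *Problemy Kibernet.* 38 (1981).

[14] J. Lombard, Novel algorithms for sampling abstract simplicial complexes, arXiv:1702.06632.

[15] L. Lovász, *Combinatorial Problems and Exercises*, North-Holland, 1979.

[16] K. Markström and T. Pinto, Random uniform and pure random simplicial complexes, arXiv:2001.01933.

[17] J. Propp, Generating random elements of finite distributive lattices, arXiv:math/9801066.

[18] A. A. Sapozhenko, On the number of connected subsets with given cardinality of the boundary in bipartite graphs, *Metody Diskret. Analiz.* 45 (1987).

[19] A. A. Sapozhenko, The number of antichains in multilayered ranked sets, *Diskret. Mat.* 1 (1989).
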